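# A Stanley–Wilf theorem for toric degenerations from matching fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k\times n$ weight matrix orders the columns once for each pair of rows. We prove that if its matching field gives a toric degeneration of a Grassmannian or partial flag variety, then any two of these orders avoid a permutation pattern depending only on $k$. For every fixed $k\ge3$, this determines the solid angle of the set of all such matrices up to an exponential factor: it is $(n!)^{-(k-2)}e^{O(n)}$, as for the Gelfand–Tsetlin cones alone. For three rows we also count the toric matching fields. There are $n!\,2^{\Theta(n)}$ of them. In particular, almost no non-hexagonal matching field gives a toric degeneration of $\mathrm{Gr}(3,n)$.

## 1. Introduction

**Background and motivation.** Fix $K\subseteq[n-1]$ with largest element $k$, and let $X=(x_{ip})$ be a $k\times n$ matrix of variables. The Plücker algebra $\mathcal A(K;n)$ of the partial flag variety $\mathrm{Fl}(K;n)$ is generated by the top-justified minors of $X$ whose sizes lie in $K$. A generic weight matrix $M\in\mathbb R^{k\times n}$ selects the term of least weight in each of these minors. This selection is a *coherent matching field* $\Lambda$ [16].

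We call $M$ and $\Lambda$ *toric* if the selected terms generate the initial algebra of $\mathcal A(K;n)$, that is, if the minors form a SAGBI basis. Equivalently, the induced initial ideal of the Plücker ideal is the toric ideal of $\Lambda$ [15, Theorem 11.4].

Clarke, Mohammadi and Zaffalon [5] ask which matching fields are toric. The classical example is the diagonal one, which gives the Gelfand–Tsetlin degeneration [12, Chapter 14]. Further families are constructed in [3, 4, 5, 7, 8, 10, 13]. In particular, [5] obtains toric matching fields from permutations avoiding four patterns.

Less is known about necessary conditions. Speyer and Sturmfels [14] found a non-toric example for $\mathrm{Gr}(3,6)$. Mohammadi and Shaw [13] showed that a toric $3\times n$ matching field must be *non-hexagonal*, which is the condition imposed by degree two. They also showed that this suffices when the toric ideal is generated by quadrics. Bruns and Conca [2] found further non-toric examples by computer.

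**Our contribution.** We show that pattern avoidance is necessary for all toric matching fields, with any number of rows. For distinct rows $i,j$, define a linear order on the columns by
$$p<_{ij}q\iff M_{ip}-M_{jp}<M_{iq}-M_{jq}.$$
Two linear orders $<$ and $<'$ *contain* a permutation $\pi\in S_m$ if there are $p_1<\dots<p_m$ such that $p_s<'p_t$ exactly when $\pi(s)<\pi(t)$. Otherwise they *avoid* $\pi$.

**Theorem 1.** *For each $k\ge3$ there is a permutation $\pi$ with the following property. If $\max K=k$ and $M$ is generic and toric for $\mathrm{Fl}(K;n)$, then any two of the orders $<_{ij}$ avoid $\pi$. Consequently, such matrices give at most $C^n\,n!$ systems of orders $(<_{ij})$, where $C$ depends only on $k$.*

The toric matrices form a union of open cones in $\mathbb R^{k\times n}$. Its normalised solid angle is the probability that a Gaussian matrix is toric.

**Theorem 2.** *For each $k\ge3$ there are constants $c,C>0$ with the following property. If $\max K=k$ and the entries of $M$ are independent standard Gaussians, then*
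$$\frac{c^n}{(n!)^{k-2}}\ \le\ \Pr\big(M\text{ is toric for }\mathrm{Fl}(K;n)\big)\ \le\ \frac{C^n}{(n!)^{k-2}} .$$

The lower bound uses only the $n!$ Gelfand–Tsetlin cones. Thus all other toric matching fields together enlarge the solid angle by at most an exponential factor.

A bound on the solid angle does not bound the number of cones, and the orders $<_{ij}$ do not determine $\Lambda$. For three rows we control the remaining data as well.

**Theorem 3.** *There is a constant $C$ such that, whenever $\max K=3$, the number $t_n$ of toric coherent matching fields for $\mathrm{Fl}(K;n)$ satisfies*
$$2^{\lfloor (n-3)/2\rfloor}\,n!\ \le\ t_n\ \le\ C^n\,n!.$$
*In particular, this holds for $\mathrm{Gr}(3,n)$.*

**Corollary 1.** *Among the non-hexagonal coherent matching fields for $\mathrm{Gr}(3,n)$, the proportion that are toric is at most $e^{O(n)}/n!$. The same bound holds for the proportion whose toric ideal is generated by quadrics.*

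These results do not give a full characterisation of toric matching fields. For $k\ge4$, the analogue of the upper bound in Theorem 3 remains open.

The enumerative input is the theorem of Marcus and Tardos [11] and Klazar [9] that settled the Stanley–Wilf conjecture. Passing from superexponential growth to a homogeneous grid is a familiar method for ordered structures; see [1]. The main work here is to show that every homogeneous grid that arises forces an initial monomial outside the matching field algebra.

**Structure of the paper.** Section 2 fixes notation and shows that being toric passes to suitable submatrices. Section 3 gives a method for finding extra initial monomials and applies it to thirteen columns. Section 4 proves Theorems 1 and 2. Section 5 proves Theorem 3 and Corollary 1.

## 2. Matching fields and column orders

We work over $\mathbb C$. A *tuple* $t=(t_1,\dots,t_k)$ is a sequence of distinct columns. We identify it with the set of positions $\{(i,t_i)\}$, and give it the weight $M(t)=\sum_iM_{i,t_i}$. Shorter tuples are treated in the same way.

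The matrix $M$ is *generic* if every set of columns with size in $K$ has a unique ordering of least weight, and the numbers $M_{ip}-M_{jp}$, $p\in[n]$, are distinct whenever $i\ne j$. We regard $\Lambda$ as the set of least-weight tuples. Every coherent matching field is induced by a generic matrix. Comparing a tuple with its transpositions gives
$$t\in\Lambda\ \Longrightarrow\ t_i<_{ij}t_j\quad\text{for all }i\neq j.\tag{1}$$

A *tableau* is a finite multiset of tuples from $\Lambda$. Its *content* is the exponent matrix of the product of their monomials, so it records the multiset of entries in each row. Let $S_\Lambda$ be the monoid of contents.

The initial algebra $\mathrm{in}_M(\mathcal A)$ is spanned by the least-weight parts of the elements of $\mathcal A=\mathcal A(K;n)$. It contains $\mathbb C[S_\Lambda]$ and has the same Hilbert function as $\mathcal A$. Hence $M$ is toric if and only if $\mathbb C[S_\Lambda]$ has the Hilbert function of $\mathcal A$. In particular, we may replace $M$ by any other matrix inducing $\Lambda$.

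If $M$ is toric for $\mathrm{Fl}(K;n)$, then it is toric for $\mathrm{Gr}(k,n)$, because a tableau with equally many entries in all $k$ rows consists of $k$-tuples. All upper bounds therefore reduce to Grassmannians. From now on "toric" refers to the Grassmannian unless stated otherwise. This property is invariant under permutations of the rows.

The next lemma is a form of the passage to submatching fields in [13].

**Lemma 1.** *Let $M$ be generic and toric.*

1. *The restriction of $M$ to any set of at least $k$ columns is toric.*
2. *Suppose that a column $p$ is the $<_{ij}$-smallest column for a fixed $i$ and all $j\ne i$. Then the matrix $M'$ obtained by deleting row $i$ and column $p$ is generic and toric.*

*Proof.* (1) A polynomial in the minors of the chosen columns has an initial form involving only those columns. Each of its monomials is the content of a tableau, and this tableau uses only those columns.

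(2) By (1) in the display above, every tuple of $\Lambda$ containing $p$ has $p$ in row $i$. Deleting $p$ from these tuples gives exactly the least-weight tuples of $M'$, so $M'$ is generic. Moreover, decreasing $M_{ip}$ does not change $\Lambda$.

Let $f\neq0$ be a form of degree $d$ in the maximal minors of the smaller matrix. Replace the minor on the columns $I$ by the suitably signed minor of $X$ on $I\cup\{p\}$. This gives an element
$$\tilde f=x_{ip}^d\,f+(\text{terms of lower degree in }x_{ip})$$
of $\mathcal A$. When $M_{ip}$ is sufficiently small, $\mathrm{in}_M(\tilde f)=x_{ip}^d\,\mathrm{in}_{M'}(f)$. Each monomial here is the content of a tableau of $d$ tuples, all of which contain $p$. Deleting $p$ proves the claim. ∎

## 3. Exchanges and an obstruction in degree six

**Definition 1.** An *exchange* is a pair $(D,D')$ of disjoint sets of positions, both of which are perfect matchings between the same set of rows and the same set of columns. Its *cost* is $M(D')-M(D)$.

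We identify sets of positions with their indicator matrices.

**Lemma 2.** *Let $M$ be toric, and suppose that every proper reordering of every $t\in\Lambda$ has weight at least $M(t)+1$. Let $(D,D')$ be an exchange of cost $1$. Let $T,T'$ be tableaux with the same content $\mu$, in which different numbers of tuples contain $D$. Then $\mu-D+D'\in S_\Lambda$.*

*Proof.* Let $f_T$ be the product of the minors indexed by $T$, signed so that $x^\mu$ has coefficient $1$. All its other terms have weight at least $M(\mu)+1$. Those of weight exactly $M(\mu)+1$ come from reordering a single tuple.

Such a reordering produces $\nu=\mu-D+D'$ exactly when the tuple contains $D$ and we replace $D$ by $D'$. The sign of this reordering depends only on the exchange. So $x^\nu$ has different coefficients in $f_T$ and $f_{T'}$.

The monomial $x^\mu$ cancels in $f_T-f_{T'}$. Hence $x^\nu$ occurs in $\mathrm{in}_M(f_T-f_{T'})$, which lies in $\mathbb C[S_\Lambda]$. ∎

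**Example 1.** Let $k=3$, and suppose that $<_{13}$ and $<_{23}$ are the same order $\prec$. Write $<$ for $<_{12}$. By (1),
$$\Lambda=\{(p,q,s): p<q,\ \ p\prec s,\ \ q\prec s\}.\tag{2}$$
Every pair of orders $(<,\prec)$ occurs. Indeed, let $M_{1p}$ be the rank of $p$ in $<$, let $M_{2p}=0$, and let $M_{3p}$ be $-n$ times the rank of $p$ in $\prec$. Up to relabelling columns, these are the permutation matching fields of [5].

**Proposition 1.** *The matching field (2) is not toric if it has thirteen columns satisfying*
$$\{a_1,a_1',a_2,a_2'\}\prec s_1\prec\{b_1,b_2\}\prec s_2\prec\{c_1,c_1',c_2,c_2'\}\prec s_3,$$
$$a_1<c_1<b_1<a_1'<c_1'<a_2<c_2<b_2<a_2'<c_2'<s_1<s_2<s_3 .$$

*Proof.* Suppose it is toric. By Lemma 1 we may discard all other columns. We use the integer matrix of Example 1, so every proper reordering increases the weight by at least $1$.

For $e=1,2$, consider the tableaux
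$$U_e=\{(a_e,a_e',s_1),\ (c_e,b_e,s_3),\ (b_e,c_e',s_3)\},$$
$$V_e=\{(a_e,b_e,s_2),\ (b_e,a_e',s_2),\ (c_e,c_e',s_3)\}.$$
They have the same entries in row $1$ and the same entries in row $2$, and their third rows do not depend on $e$. So $U_1\cup V_2$ and $V_1\cup U_2$ have the same content.

The exchange with $D=\{(1,c_1),(2,b_1)\}$ and $D'=\{(1,b_1),(2,c_1)\}$ has cost $1$. One tuple of $U_1\cup V_2$ contains $D$, and no tuple of $V_1\cup U_2$ does. By Lemma 2, some tableau has the following content:
$$\begin{array}{ll}
\text{row 1:}& a_1,\ b_1,\ b_1,\ a_2,\ c_2,\ b_2,\\
\text{row 2:}& c_1,\ a_1',\ c_1',\ b_2,\ a_2',\ c_2',\\
\text{row 3:}& s_1,\ s_2,\ s_2,\ s_3,\ s_3,\ s_3 .
\end{array}$$

We determine how its first two rows are paired. The three entries of row $2$ with index $1$ must be paired with the three entries of row $1$ with index $1$. Only $a_1$ precedes $c_1$, so these pairs are $(a_1,c_1)$, $(b_1,a_1')$ and $(b_1,c_1')$.

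Every pair containing some $c_e$ or $c_e'$ needs $s_3$ in row $3$, and two copies of $s_3$ are now used. Hence $c_2$ is paired with $c_2'$. The remaining pairs are $(a_2,b_2)$ and $(b_2,a_2')$.

Each of the six pairs contains an entry that is $\succ s_1$. So no tuple can have $s_1$ in row $3$, a contradiction. ∎

## 4. Pattern avoidance and the size of the toric locus

A $0/1$ matrix *avoids* a permutation matrix $P$ if none of its submatrices has a $1$ wherever $P$ does. We use the following result.

**Marcus–Tardos–Klazar theorem** [9, 11]. *For every permutation matrix $P$ there is a constant $C$ such that at most $C^n$ of the $n\times n$ $0/1$ matrices avoid $P$. In particular, at most $C^n$ permutations of $[n]$ avoid a given pattern.*

Let $\pi_m\in S_{m^2}$ be the pattern formed by the two lexicographic orders on the grid $[m]^2$. The first compares the coordinate $x$ first, and the second compares $y$ first.

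**Definition 2.** A real function $F$ on a grid is *horizontal* if $F(x',y')-F(x,y)$ has one fixed nonzero sign whenever $x<x'$ and $y\ne y'$. It is *vertical* if the same holds with the coordinates interchanged. It is *flat* if this difference vanishes whenever $x\neq x'$ and $y\neq y'$.

**Lemma 3.** *Given $s$ and $\ell\ge3$, there is $m$ with the following property. For any $s$ real functions on $[m]^2$, there is an $\ell\times\ell$ subgrid on which each of them is horizontal, vertical or flat.*

*Proof.* Colour each pair $(\{x<x'\},\{y<y'\})$ by the signs of
$$F(x',y')-F(x,y)\qquad\text{and}\qquad F(x',y)-F(x,y'),$$
for all the given functions $F$. By the product Ramsey theorem [6, Section 5.1], for large $m$ there is an $\ell\times\ell$ subgrid on which this colouring is constant. Identify it with $[\ell]^2$.

If one of the two signs of $F$ is zero, then so is the other. To see this, compare the values at $(1,3),(2,1),(3,2)$, or at $(1,1),(2,3),(3,2)$. In this case $F$ is flat. Otherwise $F$ is horizontal if the two signs agree, and vertical if they differ. ∎

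**Proof of Theorem 1.** Take $m$ from Lemma 3 with $s=k^2$ and $\ell=k+10$, and put $\pi=\pi_m$.

Suppose that $M$ is toric and that two of its orders contain $\pi$. Identify the corresponding columns with $[m]^2$, and consider the functions $F_{ij}(p)=M_{ip}-M_{jp}$. They are injective, so none is flat. After passing to a subgrid, identified with $[k+10]^2$, each $F_{ij}$ is horizontal or vertical. Both types occur, by the definition of $\pi_m$.

*Choosing three rows.* Relabel the rows so that $M_{i,(1,1)}-M_{i,(2,2)}$ increases with $i$. Then for $i<j$, the function $F_{ij}$ increases with $x$ if it is horizontal, and with $y$ if it is vertical.

We have $F_{ij}=F_{i,i+1}+\dots+F_{j-1,j}$. Since both types occur, the functions $F_{i,i+1}$ do not all have the same type. Choose $h$ such that $F_{h-1,h}$ and $F_{h,h+1}$ have different types.

If $F_{h-1,h+1}$ has the type of $F_{h,h+1}$, take the rows $(h-1,h,h+1)$ in this order. Otherwise take $(h+1,h,h-1)$. On any set of grid points with distinct $x$-coordinates and distinct $y$-coordinates, these three rows are as in Example 1. One of the orders $<$ and $\prec$ compares the $x$-coordinates and the other compares the $y$-coordinates, possibly in reverse.

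*Choosing the columns.* The square $\{h-1,\dots,h+11\}^2$ has side $13$. We can therefore choose thirteen points in it, with distinct $x$-coordinates and distinct $y$-coordinates, that are ordered as in Proposition 1. Add the $k-3$ diagonal points $(u,u)$ with $u\le h-2$ or $u\ge h+12$. The restriction of $M$ to these $k+10$ columns is toric by Lemma 1.

*Deleting the other rows.* If $h>2$, then $(1,1)$ is the $<_{1j}$-smallest column for every $j>1$. By Lemma 1 we may delete it together with row $1$. Continuing along the diagonal, we delete the rows $1,\dots,h-2$.

Similarly, if $h<k-1$, the last diagonal point is the $<_{kj}$-smallest column for all remaining $j<k$. Working backwards along the diagonal, we delete the rows $k,\dots,h+2$. What remains is a toric $3\times13$ matrix, contradicting Proposition 1.

For the final assertion, there are $n!$ choices for $<_{12}$. By the Marcus–Tardos–Klazar theorem, each other order then has at most exponentially many choices. ∎

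**Proof of Theorem 2.** For each column $p$, the Gaussian vector $(M_{ip}-M_{kp})_{i<k}$ has a nonsingular covariance matrix with eigenvalues at most $k$. So its density is at most a constant $C_1$ times that of $k-1$ independent centred Gaussians of variance $k$.

For independent coordinates, the orders $<_{1k},\dots,<_{k-1,k}$ would be independent and uniform. Hence any prescribed values of these orders occur with probability at most $C_1^n(n!)^{-(k-1)}$. Multiplying by the number of systems allowed by Theorem 1 gives the upper bound.

The vector $(M_{ip}-M_{i+1,p})_{i<k}$ has density at least some $c>0$ on $[0,1]^{k-1}$. So with probability at least $c^n(n!)^{-(k-2)}$, the $k-1$ orders $<_{i,i+1}$ coincide. In that case all the orders $<_{ij}$ with $i<j$ coincide, and by (1) the matching field is diagonal after relabelling the columns. It is then toric for every $K$; see [12, Chapter 14] or Proposition 3 below. ∎

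## 5. Counting toric matching fields with three rows

### 5.1. Encoding by tight inequalities

**Setup 1.** Fix a generic toric $3\times n$ matrix, with matching field $\Lambda$ and orders $<_{12},<_{23},<_{31}$. Let $\Pi$ be the polyhedron of all $N\in\mathbb R^{3\times n}$ satisfying the following inequalities:

- $(N_{iq}-N_{jq})-(N_{ip}-N_{jp})\ge1$ whenever $q$ is the successor of $p$ in one of these three orders $<_{ij}$;
- $N(t')-N(t)\ge1$ whenever $t\in\Lambda$ and $t'$ is one of its two nontrivial cyclic rotations.

A large multiple of the given matrix lies in $\Pi$. Every $N\in\Pi$ induces $\Lambda$ and the same orders, and satisfies the weight hypothesis of Lemma 2.

Fix $N$ in a minimal nonempty face of $\Pi$, and put
$$\alpha(p)=N_{2p}-N_{1p},\qquad\beta(p)=N_{3p}-N_{2p},\qquad\gamma(p)=N_{1p}-N_{3p}.$$
Each of these functions takes values at least $1$ apart on distinct columns. Condition (1) for a tuple $(p,q,r)$ reads
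$$\alpha(p)>\alpha(q),\qquad\beta(q)>\beta(r),\qquad\gamma(r)>\gamma(p).\tag{3}$$
It says precisely that the tuple is lighter than its three transpositions. Define
$$g(p,q,r)=N(r,p,q)-N(p,q,r)=\alpha(p)+\beta(q)+\gamma(r),$$
$$E=\{t\in\Lambda: g(t)=1\}.$$

A minimal face of a polyhedron is the solution set of the equations given by its tight inequalities. So the tight inequalities at $N$ determine $\Lambda$, and our task is to bound the number of possible sets $E$.

**Lemma 4.** *Every $(p,q,r)\in E$ satisfies*
$$\alpha(r)>\alpha(p)>\alpha(q),\qquad\beta(p)>\beta(q)>\beta(r),\qquad\gamma(q)>\gamma(r)>\gamma(p).\tag{4}$$
*For any three columns satisfying (4), the ordering that belongs to $\Lambda$ is $(p,q,r)$ or $(r,p,q)$.*

*Proof.* The tuple $(p,q,r)$ satisfies (3). Its three transpositions are also the three transpositions of $(r,p,q)$. They have weight at least $N(p,q,r)+1=N(r,p,q)$. Since $\alpha,\beta,\gamma$ are injective, $(r,p,q)$ satisfies (3) as well. These six inequalities are (4).

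Conversely, under (4) each of the other four orderings violates (3). ∎

**Lemma 5.** *There are no three tuples $(p_e,q_e,r_e)\in E$, $e=1,2,3$, such that $(p_e,q_e,r_f)$ satisfies (4) for all $e,f$ and*
$$\alpha(p_1)>\alpha(p_3)>\alpha(p_2),\qquad\beta(q_2)>\beta(q_3),\qquad\gamma(r_1)>\gamma(r_2)>\gamma(r_3).\tag{5}$$

*Proof.* Suppose there are. By (4), the values of $\gamma$ on the $q$'s exceed those on the $r$'s, which exceed those on the $p$'s. In particular, these three families of columns are disjoint. We first show that three further tuples belong to $\Lambda$.

*The tuple $(r_3,p_2,q_2)$.* We have $g(p_2,q_2,r_3)=1-\gamma(r_2)+\gamma(r_3)\le0$. The least-weight ordering is unique, so Lemma 4 gives $(r_3,p_2,q_2)\in\Lambda$.

*The tuple $(r_3,q_1,r_1)$.* For $f=1,3$ we have $\alpha(q_1)<\alpha(r_f)$ and $\beta(q_1)>\beta(r_f)$. So (3) forces $q_1$ into row $2$. Since $\gamma(r_1)>\gamma(r_3)$, it then forces $r_1$ into row $3$.

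*The tuple $(p_1,p_2,q_2)$.* It satisfies (3), so only its rotations can compete with it. The rotation $(q_2,p_1,p_2)$ violates (3), because $\alpha(q_2)<\alpha(p_2)<\alpha(p_1)$. For the other rotation,
$$N(p_1,p_2,q_2)-N(p_2,q_2,p_1)=g(p_2,q_2,p_1)<g(p_2,q_2,r_3)\le0 .$$

It follows that
$$T=\{(p_1,q_1,r_1),\ (r_3,p_2,q_2)\},\qquad T'=\{(r_3,q_1,r_1),\ (p_1,p_2,q_2)\}$$
are tableaux with the same content. Apply Lemma 2 to the exchange $D=(p_1,q_1,r_1)$, $D'=(r_1,p_1,q_1)$, which has cost $1$. We obtain a tableau with entries $r_1,r_3$ in row $1$, entries $p_1,p_2$ in row $2$, and entries $q_1,q_2$ in row $3$. Each of its tuples $(r,p,q)$ must satisfy $g(p,q,r)<0$.

By (5), for $r\in\{r_1,r_3\}$ we have
$$g(p_1,q_2,r)>g(p_3,q_3,r_3)=1.$$
So $p_1$ lies in a tuple with $q_1$, and $p_2$ lies in a tuple with $q_2$. But $g(p_1,q_1,r_1)=1$ and $g(p_2,q_2,r_1)>1$, so neither tuple can contain $r_1$. This is a contradiction. ∎

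Let $E_{12}$ be the $0/1$ matrix recording the pairs $(p,q)$ that extend to a tuple $(p,q,r)\in E$. Sort its rows by $\alpha$ and its columns by $\beta$. Define $E_{13}$ in the same way from the pairs $(p,r)$, using $\alpha$ and $\gamma$.

**Proposition 2.** *There is an absolute constant $m$ such that $E_{12}$ and $E_{13}$ avoid the permutation matrix of $\pi_m$.*

*Proof.* Let $\ell\ge5$ be at least the length of the pattern in Theorem 1 for $k=3$. Take $m$ from Lemma 3 with this $\ell$ and $s=9$.

Suppose that one of the two matrices contains $\pi_m$. Then there are tuples $(p(u),q(u),r(u))\in E$, indexed by $u\in[m]^2$, such that two of the functions
$$\alpha(p(u)),\qquad\beta(q(u)),\qquad\gamma(r(u))$$
induce the two lexicographic orders. The three functions sum to $1$. So the third strictly decreases when both coordinates of $u$ increase.

Apply Lemma 3 to the nine functions obtained by composing $\alpha,\beta,\gamma$ with $p,q,r$, and identify the subgrid with $[\ell]^2$. None of the three displayed functions is flat. Since $\alpha,\beta,\gamma$ are injective, none of the nine is flat.

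The functions $\alpha\circ p$, $\beta\circ p$ and $\gamma\circ p$ all have the same type. Otherwise two column orders would contain every pattern of length $\ell$, contrary to Theorem 1. We may thus call $p$ itself horizontal or vertical, and likewise $q$ and $r$. Both types occur.

Rotating the three rows preserves the setup, and we may interchange the coordinates of the grid. So we may assume that $p$ and $q$ are horizontal and $r$ is vertical.

Now let $F$ be horizontal and $G$ vertical, with $F<G$ at every grid point. Then $F(u)<G(v)$ for all $u,v$ in the interior $\{2,\dots,\ell-1\}^2$. Indeed, for a suitable corner $z$ of the grid,
$$F(u)<F(z)<G(z)<G(v).$$
The same holds with the inequalities reversed. Applying this to the inequalities of Lemma 4 that involve $r$, we see that $(p(u),q(u),r(v))$ satisfies (4) for all interior $u,v$.

Choose interior points $u_1,u_2,u_3$ with distinct $x$-coordinates and distinct $y$-coordinates, and let $(p_e,q_e,r_e)$ be the tuple at $u_e$. We can choose the $x$-coordinates so that $\alpha(p_1)>\alpha(p_3)>\alpha(p_2)$. Independently, we can choose the $y$-coordinates so that $\gamma(r_1)>\gamma(r_2)>\gamma(r_3)$.

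Since $g=1$ on the first two tuples, $\beta(q_1)<\beta(q_2)$. The $x$-coordinate of $u_3$ lies between the other two, so $\beta(q_3)<\beta(q_2)$. This contradicts Lemma 5. ∎

### 5.2. The lower bound and the count

The following matching fields are among those considered in [5]. We give a direct proof that they are toric.

**Proposition 3.** *If $\max K=k\ge3$, there are at least $2^{\lfloor(n-k+2)/2\rfloor}\,n!/(k-1)!$ toric coherent matching fields for $\mathrm{Fl}(K;n)$.*

*Proof.* Let $Z$ be a set of odd positive integers $j\le n-k+1$. Let $\sigma$ be the product of the transpositions $(j,j+1)$ for $j\in Z$. Put
$$M_{1p}=\sigma(p),\qquad M_{2p}=0,\qquad M_{ip}=-inp\quad(i\ge3).$$
By (1), the tuples of the resulting matching field $\Lambda_Z$ are increasing, except that the first two entries are swapped when they are $j,j+1$ with $j\in Z$.

The semistandard tableaux with column lengths in $K$ index a basis of $\mathcal A(K;n)$ [12, Chapter 14]. It suffices to show that they have distinct contents after their columns are reordered according to $\Lambda_Z$.

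Fix $j\in Z$. Let $A$ be the number of entries at most $j-1$ in row $1$, and let $B$ be the number of entries at most $j+1$ in row $2$. The swaps change neither number, because $j-1$ and $j+1$ are even. The $s$-th column of a semistandard tableau begins with $j,j+1$ exactly when $A<s\le B$.

So the new content determines the number $\max(0,B-A)$ of swaps at each $j$. It therefore determines the original content, and hence the semistandard tableau. Thus $\Lambda_Z$ is toric.

Finally, apply this construction to each of the $n!$ orderings of the columns. The last entry of every $k$-tuple is its largest. So the matching field determines the ordering up to a permutation of its first $k-1$ elements. Together with the ordering, it determines $Z$. ∎

**Proof of Theorem 3.** The lower bound is Proposition 3.

A coherent matching field with $\max K=3$ is determined by its $3$-tuples and the order $<_{12}$. So it suffices to count the matching fields $\Lambda$ of Setup 1 together with their systems of orders. By Theorem 1 there are $n!\,e^{O(n)}$ systems of orders. Fix one of them. There are at most $2^{3(n-1)}$ choices for the tight inequalities of the first kind.

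By Proposition 2 and the Marcus–Tardos–Klazar theorem, there are $e^{O(n)}$ choices for the pair $(E_{12},E_{13})$. This pair determines $E$. Indeed, for fixed $p$ it gives the sets of $q$'s and $r$'s that occur with $p$. The equation $\beta(q)+\gamma(r)=1-\alpha(p)$ forces these sets to be matched in opposite orders.

Interchanging two rows gives the same bound for the tight inequalities belonging to the other cyclic rotation. So there are $e^{O(n)}$ possible sets of tight inequalities, and each determines $\Lambda$. ∎

**Proof of Corollary 1.** By [13, Section 3], a coherent $3\times n$ matching field is non-hexagonal exactly when $\mathbb C[S_\Lambda]$ and $\mathcal A$ have the same dimension in degree two. We check this for the matching fields (2), one column multidegree at a time. For any order $<$, the three pairings of four columns give two distinct contents in the first two rows.

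For six distinct columns $1\prec\dots\prec6$, the required dimension is $5$. The third row of a tableau is $\{3,6\}$, $\{4,6\}$ or $\{5,6\}$. These give one, two and two contents, respectively.

For five columns with one column $z$ repeated, the required dimension is $2$. If $z$ is one of the two $\prec$-largest columns, the third row is fixed and the three pairings give two contents. Otherwise the third row already takes two values. All other nonzero multigraded components of degree two have dimension $1$.

So every matching field (2) is non-hexagonal. It determines $\prec$ up to its first two elements, and it determines $<$ on all columns except the $\prec$-largest. Hence there are at least $n!\,(n-1)!/2$ non-hexagonal matching fields, and the first assertion follows from Theorem 3.

The second assertion follows because a non-hexagonal matching field with a quadratically generated toric ideal is toric [13, Theorem 1.3]. ∎

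**Remark 1.** The obstructions in Proposition 1 and Lemma 5 have degrees six and two, and Lemma 1 holds degree by degree. So all the upper bounds above remain valid for matching fields that are only required to give the correct Hilbert function for the Grassmannian in degrees at most six.
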